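# A short proof of the stable shelling theorem for hypersimplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun and Solus proved that the circuit triangulation of the second hypersimplex has a shelling that builds the $r$-stable hypersimplices one after another. We show that it suffices to list the chords of the $n$-gon from longest to shortest and order the simplices colexicographically. The proof is a single exchange of one chord for another, with no induction and no distinction between odd and even $n$. The same exchange shows that the $h^*$-vector counts families of pairwise crossing chords, which sharpens their formula by independence polynomials. A separate short argument gives a nested shelling of every hypersimplex.

## 1. Introduction

### Setting

Place the points of $\mathbb Z_n$ in order around a circle. An *arc* is a set $[a,b]=\{a,a+1,\dots,b\}$ of consecutive points. Fix $0<k<n$, and identify each $k$-subset of $\mathbb Z_n$ with its indicator vector. The convex hull of these vectors is the hypersimplex $\Delta_{n,k}$, which has dimension $n-1$.

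A $k$-set is *$r$-stable* if any two of its elements have circular distance at least $r$. The *$r$-stable hypersimplex* $P_r$ is the convex hull of the $r$-stable $k$-sets. Thus $\Delta_{n,k}=P_1\supseteq P_2\supseteq\cdots$.

We use the standard description of the circuit triangulation, due to Sturmfels [12, Ch. 14] and Lam and Postnikov [10, §2]. Two sets $\{i_1<\dots<i_k\}$ and $\{j_1<\dots<j_k\}$ *interlace* if, possibly after swapping them,
$$i_1\le j_1\le i_2\le j_2\le\dots\le i_k\le j_k .$$
The *circuit triangulation* is the unimodular triangulation of $\Delta_{n,k}$ whose faces are the families of pairwise interlacing $k$-sets. We identify a face with its vertex set and call the maximal faces *facets*. Each facet has $n$ vertices.

An order $<$ on the facets is a *shelling* if each facet after the first meets the union of the earlier ones in a union of codimension-one faces. Equivalently:

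> **(S)** Whenever $B<A$, there is a vertex $v\in A\setminus B$ such that $A-v$ lies in a facet earlier than $A$.

For $k=2$ the vertices are the *chords* of the $n$-gon. The *length* $|v|$ of a chord is the circular distance between its ends, so $v$ is $r$-stable exactly when $|v|\ge r$. Two chords *cross* if their four ends are distinct and alternate around the circle. They *meet* if they cross or share an end, and otherwise they *miss* each other. For chords, interlacing means meeting. So **the faces are the sets of pairwise meeting chords**, as in De Loera, Sturmfels and Thomas [5].

### The theorem

List the chords from longest to shortest, breaking ties arbitrarily, and write $u\prec v$ if $u$ is listed before $v$. Order the facets colexicographically:
$$B<A\quad\iff\quad\text{the last chord of the symmetric difference }A\triangle B\text{ lies in }A .$$

**Theorem 1.** *Let $k=2$ and $n\ge3$. This order is a shelling of the circuit triangulation. For every $1\le r<n/2$, the facets contained in $P_r$ triangulate $P_r$ and form an initial segment of the order.*

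This contains the main theorem of Braun and Solus [3, Theorem 1.2], which asserts that a shelling of this kind exists. It covers every full-dimensional $P_r$.

### Previous work

Braun and Solus argue by descending induction on $r$. They encode each new simplex by a marked vertex, a composition and a lattice path, and they order the simplices by three keys. A series of lemmas then identifies the minimal new face of each simplex. Even $n$ requires a separate base case with a different order. To my knowledge, theirs is the only proof in the literature.

Another proof can be assembled from other work. Björner [2] showed that linear extensions of the weak order shell Coxeter complexes. Versions for alcoved and positroid polytopes are due to Benedetti, Knauer and Valencia-Porras [1], Jiang [7], and Bullock and Jiang [4]. The inequalities for $P_r$ found by Hibi and Solus [6] show that the $P_r$ are nested order ideals in the weak order based at a central alcove. This route works for every $k$, but it rests on the affine Coxeter arrangement and a general shelling theorem for it.

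### What is new

The main contribution is the order above and its direct proof in §2. That proof uses only the description of the faces as sets of pairwise meeting chords. It needs no encoding of the simplices, no hyperplane arrangement, no base simplex and no earlier shelling theorem. The exchange property it establishes is, after taking complements, of the kind used by Kokubo and Hibi [9] to define weakly polymatroidal ideals.

We also recover the other two theorems in the introduction of [3]. Lemma 3 is their Theorem 1.1, for all $k$. Theorem 4 is a formula for the $h^*$-vector that appears to be new, and it yields their Theorem 1.3.

Finally, §4 gives a direct version of the weak-order route for arbitrary $k$. Neither §3 nor §4 is needed for Theorem 1.

## 2. Proof of Theorem 1

The only move we need is to push a chord one step towards an earlier chord that it misses. We say that a chord is *inside* an arc if both of its ends belong to the arc.

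**Lemma 2.** *Suppose that a chord $v$ misses a chord $w\prec v$. Write $v=\{a,b\}$ so that the arc $[a,b]$ is disjoint from $w$, and put $v'=\{a-1,b+1\}$.*

1. *The arc $[a,b]$ is the strictly shorter side of $v$, and $v'\prec v$.*
2. *If $v$ is the only chord of a facet $A$ inside $[a,b]$, then $A-v+v'$ is a facet earlier than $A$.*

*Proof.* (1) Let $[a,b]$ have $\ell$ steps. The complementary arc $[b+1,a-1]$ has $m=n-\ell-2$ steps. It contains $w$, and $v'$ joins its ends. Hence
$$\min(\ell,n-\ell)=|v|\le|w|\le m<n-\ell ,$$
so $|v|=\ell<n-\ell$. If $w=v'$, then $v'\prec v$ by hypothesis. Otherwise $\ell\le|w|<m$, so $|v'|=\min(\ell+2,m)>\ell$, and again $v'\prec v$.

(2) A chord that misses $v'$ lies strictly on one side of it. On one side it is inside $[a,b]$, and on the other it misses $v$. No chord of $A-v$ does either, so $A-v+v'$ is a face. Since $v'$ misses $v$, we have $v'\notin A$. This face therefore has $n$ chords and is a facet. It precedes $A$ because $v'\prec v$. ∎

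**Proof that the order is a shelling.** Let $B<A$, and let $v$ be the last chord of $A\triangle B$, so that $v\in A\setminus B$. Since $B$ is maximal, $v$ misses some $w\in B$. Then $w\notin A$, so $w\prec v$ by the choice of $v$. Take $[a,b]$ as in Lemma 2.

Suppose that another chord $u\in A$ lies inside $[a,b]$. Then $u$ also misses $w$, so $u\in A\setminus B$. But $u$ is shorter than $v$ by Lemma 2(1), and hence later than $v$. This contradicts the choice of $v$.

Thus Lemma 2(2) applies, and $A-v$ lies in an earlier facet. This is (S). ∎

The $r$-stable chords form an initial segment of the list of chords. So the facets consisting of $r$-stable chords form an initial segment of the colexicographic order. It remains to check that these facets triangulate $P_r$. This is equally easy for every $k$. Write $x(T)=\sum_{i\in T}x_i$.

**Lemma 3.** *For all $0<k<n$ and $1\le r\le n/k$, the following three sets coincide:*

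- *the union $U$ of the faces whose vertices are all $r$-stable;*
- *the polytope $P_r$;*
- *the set $Q=\{x\in\Delta_{n,k}: x(T)\le1\text{ for every arc }T\text{ with }r\text{ points}\}$.*

*If $r<n/k$, this set has dimension $n-1$.*

*Proof.* A set is $r$-stable exactly when it has at most one element in each arc with $r$ points. Hence $U\subseteq P_r\subseteq Q$.

Write $x\in Q$ as a convex combination, with positive coefficients, of the vertices of a face $F$. Suppose that some $I\in F$ has two elements in an arc $T$ with $r$ points. By interlacing, every member of $F$ has an element weakly between these two, and hence in $T$. Then $x(T)>1$, a contradiction. So $x\in U$.

If $r<n/k$, the centre $(k/n,\dots,k/n)$ of $\Delta_{n,k}$ satisfies all the inequalities $x(T)\le 1$ strictly, so $Q$ is full-dimensional. ∎

So the faces with $r$-stable vertices triangulate $P_r$. The maximal faces in a triangulation of a convex polytope all have the dimension of the polytope. For $r<n/k$ they are therefore exactly the facets with $r$-stable vertices, and these are exactly the facets contained in $P_r$. This completes the proof of Theorem 1.

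## 3. The $h^*$-polynomial

In this section $k=2$.

**Theorem 4.** *For $1\le r<n/2$, the coefficient $h_i^*(P_r)$ is the number of sets of $i$ pairwise crossing chords of the $n$-gon, each of length at least $r+1$.*

*Proof.* For a facet $A$, let $R(A)$ be the set of $v\in A$ such that $A-v$ lies in an earlier facet. Stanley's formula for a shelled unimodular triangulation [11] states that
$$h^*(P_r;z)=\sum_{A\subseteq P_r}z^{|R(A)|}.$$
Condition (S) gives, for every $F\subseteq A$,
$$A\text{ is the first facet containing }F\iff R(A)\subseteq F. \tag{1}$$
In particular, $R(A)$ determines $A$. Moreover, $A\subseteq P_r$ if and only if all chords of $R(A)$ have length at least $r$. Indeed, a face made of such chords lies in a facet contained in $P_r$, and those facets come first.

**Step 1: the set $R(A)$.** Call a chord $v$ *movable* if it misses an earlier chord, and let $T_v$ be its shorter arc. This is the arc $[a,b]$ of Lemma 2. It has at most $n/2$ points, since $\ell\le n-\ell-2$ in that lemma. We have
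$$R(A)=\{v\in A:\ v\text{ is movable and no other chord of }A\text{ is inside }T_v\}. \tag{2}$$
The inclusion $\supseteq$ is Lemma 2(2). Conversely, suppose that $A-v\subseteq B<A$. Then $A\setminus B=\{v\}$, so $v$ is the last chord of $A\triangle B$. The proof of (S) established both properties in (2) for this chord.

**Step 2: which sets occur.** Say that two arcs *overlap* if they intersect and neither contains the other. We claim that the sets $R(A)$ are exactly the sets of movable chords whose arcs $T_v$ pairwise overlap.

Each $R(A)$ has this property. Its arcs intersect because its chords meet, and none contains another by (2).

Conversely, let $F$ have the property. Two overlapping arcs with at most $n/2$ points each leave some point uncovered. Cutting the circle there turns them into intervals $[a,b]$ and $[c,d]$ with
$$a<c\le b<d. \tag{3}$$
So their chords meet, and $F$ is a face. Let $A$ be the first facet containing $F$. Then $R(A)\subseteq F$ by (1).

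Given $v\in F$, take a shortest chord $u$ of $A$ inside $T_v$. It misses $v'$, and $v'\prec v\preceq u$, so $u$ is movable, with $T_u\subseteq T_v$. By (2), $u\in R(A)\subseteq F$. No arc of $F$ contains another, so $u=v$. Thus $R(A)=F$.

**Step 3: widening the arcs.** For a movable chord $v$ with $T_v=[a,b]$, put $\hat v=\{a-\frac12,b+\frac12\}$. This is a chord of length $|v|+1$ in the $n$-gon whose vertices are the half-integers.

Each chord of length at least $2$ in that polygon arises exactly once. It splits $\mathbb Z_n$ into two arcs, and the two chords joining the ends of these arcs miss each other. By Lemma 2(1), the later of the two is its unique preimage.

If $T_u$ and $T_v$ overlap, then $\hat u$ and $\hat v$ cross, by (3). If the arcs are disjoint or nested, then $\hat u$ and $\hat v$ do not cross. Hence $A\mapsto\{\hat v:v\in R(A)\}$ is a bijection from the facets in $P_r$ to the sets of pairwise crossing chords of length at least $r+1$. Stanley's formula finishes the proof. ∎

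### Consequences

Let $G$ be the graph on the chords in which two distinct chords are adjacent when they do not cross. Theorem 4 says that $h^*(P_r;z)$ is a single independence polynomial, namely that of the subgraph induced on the chords of length at least $r+1$.

For a chord $c$, let $G_c$ be the subgraph induced on the chords that precede $c$ and cross it. This graph does not depend on $r$. Group the nonempty crossing families by their last chord, and write $I$ for the independence polynomial. We obtain
$$h^*(P_r;z)=1+z\sum_{j=r}^{\lfloor n/2\rfloor-1}\ \sum_{|c|=j+1}I(G_c;z).$$
This is [3, Theorem 1.3], with $G_{n,j,\ell}=G_{\{\ell,\ell+j+1\}}$.

The inner sum has $n$ terms, except when $j+1=n/2$, where it has $n/2$ terms. The statement in [3] does not display this exception, although the computation there for even $n$ has it. The exception is necessary: every independence polynomial has constant term $1$, while $h_1^*=n/2$ when $n=2r+2$.

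Three known evaluations also follow at once.

- **$n=2r+2$.** The relevant chords are the $r+1$ diameters, which all cross. So $h^*=(1+z)^{r+1}$, as in [3].
- **$n=2r+3$.** The relevant chords are the edges of a star-shaped $n$-cycle, and two of them cross unless they share an end. So $h^*=I(C_n;z)$, the Lucas polynomial, as in [3].
- **$r=1$.** Any $2i$ points carry exactly one pairwise crossing matching, and a side of the polygon crosses nothing. So $h_1^*=\binom n2-n$ and $h_i^*=\binom n{2i}$ for $i\ne1$, which is Katzman's formula [8].

## 4. Arbitrary $k$

Braun and Solus conjecture that a particular order gives a nested shelling for $k>2$. We do not settle whether their order works, but a nested shelling does exist. The idea of counting separating hyperplanes is the one behind [1, 2, 4, 7]. Here barycentric coordinates replace the Coxeter group theory.

**Proposition 5.** *For all $0<k<n$, the circuit triangulation has a shelling in which, for every $1\le r<n/k$, the facets contained in $P_r$ form an initial segment.*

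*Proof.* Work in the affine hull of $\Delta_{n,k}$. By [10, §2], the facets are the closed regions into which $\Delta_{n,k}$ is cut by the hyperplanes $x(T)=m$, where $T$ is a proper arc and $m\in\mathbb Z$.

Let $\rho$ be the largest integer less than $n/k$. By Lemma 3, we can choose $p\in P_\rho$ on none of these hyperplanes. For a facet $A$, let $S(A)$ be the set of hyperplanes separating $p$ from the interior of $A$. This set determines $A$. Let $s(A)$ be the largest $r\le\rho$ with $A\subseteq P_r$.

Order the facets by decreasing $s(A)$ and then by increasing $|S(A)|$, breaking ties arbitrarily. The facets in each $P_r$ then form an initial segment. By Lemma 3, for $r\le\rho$ we have $A\subseteq P_r$ exactly when $S(A)$ contains no hyperplane $x(T)=1$ with $|T|=r$. Therefore
$$S(A)\subsetneq S(B)\ \Longrightarrow\ A<B. \tag{4}$$

Now let $B<A$, and write $p=\sum_{v\in A}\lambda_v v$ with $\sum\lambda_v=1$. Suppose that $B$ contains every $v$ with $\lambda_v<0$. For $H\in S(A)$, choose an affine function $f$ vanishing on $H$, with $f\ge0$ on $A$ and $f(p)<0$. Since $f(p)=\sum\lambda_vf(v)$, some vertex satisfies $\lambda_v<0<f(v)$. This vertex lies in $B$, so $H\in S(B)$. Thus $S(A)\subseteq S(B)$, and the inclusion is strict because $A\ne B$. This contradicts (4).

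So some $v\in A\setminus B$ has $\lambda_v<0$. The hyperplane $H$ spanned by $A-v$ then separates $p$ from the interior of $A$, so it does not support $\Delta_{n,k}$. The facet $A'$ on the other side of $A-v$ has $S(A')=S(A)\setminus\{H\}$. By (4), $A'<A$, which proves (S). ∎
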